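\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathcal N}
\newcommand{\w}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\Ult}{\operatorname{Ult}}

\title[Limits of Schur ultrafilters]{Limits of Schur ultrafilters and Bohr compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set $S(G)$ of limits of Schur ultrafilters on an admissible right topological group $G$. If $G$ is a Baire $p$-space (for instance, locally compact or \v{C}ech-complete), then $S(G)$ is the kernel of the universal continuous homomorphism from $G$ to a Hausdorff topological group, and $G$ is a topological group if and only if $S(G)$ is trivial. This extends a theorem of Bardyla and Zlato\v{s} on chart groups. If $G$ is locally compact, then $S(G)$ is compact. We also sharpen their description of Bohr compactifications. Namely, ultrafilters $u,v$ on a discrete amenable group have the same image in the Bohr compactification if and only if $uev^{-1}$ is Schur, where $e$ is any fixed minimal idempotent. For the free group of rank two, the congruence generated by Schur ultrafilters is not closed.
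\end{abstract}

\maketitle

\section{Introduction}

Schur ultrafilters go back to Protasov~\cite{P}. They were related to Bohr compactifications of discrete commutative groups by Zlato\v{s}~\cite{Z}, and to those of all topological groups by Bardyla and Zlato\v{s}~\cite{BZ}. Their combinatorics was recently studied by Bardyla~\cite{B}. Here we determine the points to which they converge in a right topological group.

Our first motivation is the automatic continuity of group operations. Ellis~\cite{E} proved that locally compact semitopological groups are topological. Bouziad~\cite{Bo} and Kenderov, Kortezov and Moors~\cite{KKM} replaced local compactness by weaker completeness properties. The theorem of Ellis fails if only a dense set of left shifts is continuous, even for compact groups, which are then called chart groups. A chart group is topological if it is metrizable (Namioka~\cite{N}), first-countable (Moors and Namioka~\cite{MN}), tame (Glasner and Megrelishvili~\cite{GM}), or of countable $\pi$-character (Reznichenko~\cite{R}). For non-compact groups, Reznichenko~\cite{R} obtained criteria in terms of weak forms of continuity of the operations, and Loliencar~\cite{L} studied the locally compact case. Bardyla and Zlato\v{s}~\cite{BZ} showed that a chart group is topological exactly when all its Schur ultrafilters converge to the unit. We replace compactness in their theorem by the assumption that the group is a Baire $p$-space. Moreover, we prove that the limits of Schur ultrafilters form precisely the subgroup which has to be factored out to obtain a topological group.

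The second motivation is the description of the Bohr compactification in~\cite{Z,BZ}. It uses the least closed congruence with a certain property, and gives no direct test of whether two ultrafilters are congruent. We find such a test for amenable groups, and show that for the free group of rank two the word ``closed'' cannot be omitted. This parallels results on the model-theoretic components $G^{00}$ and $G^{000}$ of a group with all subsets named. These coincide for amenable groups by Krupi\'nski and Pillay~\cite{KP}, and differ for non-abelian free groups by Gismatullin and Krupi\'nski~\cite{GK}.

Section~\ref{prelim} contains the definitions and the statements of our results. In Section~\ref{diff} we construct Schur ultrafilters from difference sets. Their limits are described in Section~\ref{limits}, and locally compact groups are treated in Section~\ref{lc}. Section~\ref{bohr} deals with Bohr compactifications. The examples in Section~\ref{ex} show that our hypotheses are needed.

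\section{Preliminaries and the main results}\label{prelim}

Spaces and topological groups are Hausdorff, but the term {\em group topology} includes no separation axiom. A group $G$ with a topology is {\em right topological} if all right shifts $x\mapsto xg$ are continuous, and hence are homeomorphisms. Its {\em topological center} is the subsemigroup
$$\Lambda=\Lambda(G)=\{g\in G: \hbox{the left shift } x\mapsto gx \hbox{ is continuous}\}.$$
The group $G$ is {\em admissible} if $\Lambda$ is dense. A compact admissible right topological group is a {\em chart group}. We write $\N$ for the family of open neighborhoods of the unit $1$. If $A$ is open, then so are $AY$ for $Y\subseteq G$ and $g^{-1}A$ for $g\in\Lambda$.

A subset $A$ of a group is {\em product-free} if $AA\cap A=\emptyset$. An ultrafilter on a group $G$ is {\em Schur} if none of its elements is product-free. The set of Schur ultrafilters on $G$ is denoted by $\Sch(G)$. An ultrafilter on a subgroup of $G$ is identified with the ultrafilter it generates on $G$. Our starting point is the following result from~\cite{BZ}.

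\begin{theorem}[Bardyla, Zlato\v{s}]\label{old}
A chart group $G$ is a topological group if and only if all Schur ultrafilters on $G$ converge to $1$, if and only if all Schur ultrafilters on some dense subgroup $H\subseteq\Lambda(G)$ converge to $1$.
\end{theorem}

A Tychonoff space $X$ is a {\em $p$-space} if there are a compactification $Y$ of $X$ and families $\mathcal U_n$, $n\in\w$, of open subsets of $Y$, each covering $X$, such that
$$\bigcap_{n\in\w}\bigcup\{U\in\mathcal U_n:x\in U\}\subseteq X\quad\hbox{for every }x\in X.$$
Locally compact spaces, \v{C}ech-complete spaces and metrizable Baire spaces are all Baire $p$-spaces.

\begin{definition}
For a right topological group $G$, let $S(G)$ be the set of all $x\in G$ such that some Schur ultrafilter on $G$ converges to $x$.
\end{definition}

The following theorem is our main result.

\begin{theorem}\label{main}
Let $G$ be an admissible right topological group which is a Baire $p$-space. Then the following assertions hold:
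\begin{enumerate}[\rm (i)]
\item $S(G)=\bigcap_{U\in\N}\ov{UU}$, and this set is a closed normal subgroup of $G$;
\item for every dense subgroup $H$ of $G$, each point of $S(G)$ is the limit of a Schur ultrafilter on $H$;
\item the sets $\ov{U\,S(G)}$, $U\in\N$, form a neighborhood base at $1$ of the finest group topology $\tau^*$ contained in the topology of $G$, and $S(G)$ is the $\tau^*$-closure of $\{1\}$.
\end{enumerate}
\end{theorem}

Thus $G/S(G)$, with the topology induced by $\tau^*$, is a topological group through which every continuous homomorphism from $G$ to a topological group factors. For chart groups such a quotient was constructed by Namioka~\cite{N}, and Theorem~\ref{main} identifies its kernel with $S(G)$. The case of a trivial kernel gives the following criterion.

\begin{theorem}\label{criterion}
For an admissible right topological group $G$ which is a Baire $p$-space, the following conditions are equivalent:
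\begin{enumerate}[\rm (i)]
\item $G$ is a topological group;
\item every point of $G\setminus\{1\}$ has a product-free neighborhood;
\item no Schur ultrafilter on $G$ converges to a point of $G\setminus\{1\}$;
\item there is a dense subgroup $H$ of $G$ such that no Schur ultrafilter on $H$ converges to a point of $G\setminus\{1\}$.
\end{enumerate}
\end{theorem}

Since all ultrafilters on a compact space converge, Theorem~\ref{criterion} contains Theorem~\ref{old}. Note that $H$ no longer has to lie in $\Lambda(G)$. For locally compact groups we obtain a structure theorem. Recall that a continuous map is {\em perfect} if it is closed and has compact fibers.

\begin{theorem}\label{local}
Let $G$ be a locally compact admissible right topological group. Then $S(G)$ is compact, $G/S(G)$ with the quotient topology is a locally compact topological group, and the quotient map is open and perfect.
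\end{theorem}

If all Schur ultrafilters are required to converge, as in Theorem~\ref{old}, then no completeness is needed.

\begin{theorem}\label{precompact}
Let $H$ be a dense subgroup of a regular admissible right topological group $G$. Then $G$ is a precompact topological group if and only if every Schur ultrafilter on $H$ converges to $1$.
\end{theorem}

We turn to Bohr compactifications. Let $G$ be a topological group and $G_d$ its discrete copy. The ultrafilters on $G$ form the compact right topological semigroup $\beta G_d$, in which $A\in uv$ if and only if $\{g:g^{-1}A\in v\}\in u$; see~\cite{HS}. Put $u^{-1}=\{A^{-1}:A\in u\}$. Idempotents are Schur, and so is $v^{-1}v$ for every $v\in\beta G_d$ by~\cite[Lemma 5.2]{P}. The ultrafilters converging to $1$ form a closed subsemigroup $\Ult(G)$.

A congruence {\em merges} a set $X\subseteq\beta G_d$ if it contains $(u,1)$ for all $u\in X$. Following~\cite{BZ}, let $\Xi$, $\Psi$ and $\Phi$ be the least closed congruences on $\beta G_d$ merging, respectively,
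$$\Sch(G),\qquad \Sch(G)\cup\Ult(G),\qquad \{u:uu=u\}\cup\Ult(G).$$
The quotient homomorphism of a congruence $\rho$ is denoted by $h_\rho$. We use the following results of~\cite{BZ}.

\begin{theorem}[Bardyla, Zlato\v{s}]\label{oldbohr}
The quotients $\beta G_d/\Psi$ and $\beta G_d/\Xi$, with the restrictions of $h_\Psi$ and $h_\Xi$ to $G$, are the Bohr compactifications of $G$ and $G_d$, respectively. The quotient $\beta G_d/\Phi$ is a chart group.
\end{theorem}

Theorem~\ref{main} implies that one multiplication by a Schur ultrafilter suffices to pass from $\Phi$ to $\Psi$.

\begin{theorem}\label{onestep}
For every topological group $G$,
$$\Psi=\{(u,v):(u,sv)\in\Phi\hbox{ for some }s\in\Sch(G)\}.$$
\end{theorem}

In the amenable case the description becomes fully explicit.

\begin{theorem}\label{amenable}
Let $G$ be a topological group such that $G_d$ is amenable, and let $e$ be an idempotent in the smallest ideal of $\beta G_d$. Then
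$$\Psi=\{(u,v):utev^{-1}\in\Sch(G)\hbox{ for some }t\in\Ult(G)\},$$
and $\Psi$ is the least among all congruences, closed or not, merging $\Sch(G)\cup\Ult(G)$. In particular, if $G$ is discrete, then $\Xi=\{(u,v):uev^{-1}\in\Sch(G)\}$.
\end{theorem}

This does not extend to all groups.

\begin{theorem}\label{free}
For the discrete free group $F$ of rank two, the least congruence on $\beta F$ merging $\Sch(F)$ is strictly smaller than $\Xi$.
\end{theorem}

Theorem~\ref{precompact} is proven in Section~\ref{diff}, Theorems~\ref{main} and~\ref{criterion} in Section~\ref{limits}, Theorem~\ref{local} in Section~\ref{lc}, and Theorems~\ref{onestep}--\ref{free} in Section~\ref{bohr}.

\section{Schur ultrafilters and difference sets}\label{diff}

A subset of a group $H$ is a {\em $\Delta$-set} if it contains $\{h_jh_i^{-1}:i<j<\w\}$ for some sequence $(h_n)_{n\in\w}$ in $H$, not necessarily injective.

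\begin{lemma}\label{ramsey}
Every filter on a group $H$ which consists of $\Delta$-sets is contained in a Schur ultrafilter.
\end{lemma}

\begin{proof}
By Ramsey's theorem, the subsets of $H$ which are not $\Delta$-sets form an ideal. The filter is disjoint from this ideal, so it extends to an ultrafilter consisting of $\Delta$-sets. No $\Delta$-set is product-free, as $(h_2h_1^{-1})(h_1h_0^{-1})=h_2h_0^{-1}$.
\end{proof}

In the rest of this section $G$ is an admissible right topological group. The next lemma adapts a construction from Veech's theory of almost automorphic functions~\cite{V}. For related descriptions of the regionally proximal relation in compact minimal flows, see~\cite{AGN,HSY}.

\begin{lemma}\label{delta}
Let $f:H\to G$ be a group homomorphism with dense image. Let $O\subseteq G$ be an open set such that $OP\cap P\neq\emptyset$ for every nonempty open $P\subseteq G$. Then $f^{-1}(O)$ is a $\Delta$-set.
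\end{lemma}

\begin{proof}
Put $P_0=G$ and assume that a nonempty open set $P_n$ is constructed. There are $x\in O$ and $y\in P_n$ with $xy\in P_n$. Since $O\cap P_ny^{-1}$ is open, we can take $x\in\Lambda$. Then $P_n\cap x^{-1}P_n$ is open and nonempty, so it contains $f(h_n)$ for some $h_n\in H$. The open set $P_{n+1}=P_n\cap Of(h_n)$ contains $xf(h_n)$, and the induction continues. For $i<j$ we have $f(h_j)\in P_j\subseteq Of(h_i)$, that is, $h_jh_i^{-1}\in f^{-1}(O)$.
\end{proof}

\begin{lemma}\label{closure}
If $A\subseteq G$ is open and $Y\subseteq G$, then $\ov A\cdot\ov Y\subseteq\ov{(A\cap\Lambda)Y}$.
\end{lemma}

\begin{proof}
For $y\in\ov Y$ and $a\in A\cap\Lambda$ we have $ay\in\ov{aY}$. It remains to note that $A\cap\Lambda$ is dense in $\ov A$ and the right shift by $y$ is continuous.
\end{proof}

\begin{lemma}\label{grouptop}
Let $N$ be a normal subgroup of $G$. Assume that for each $U\in\N$ there is $W\in\N$ with $WW\cup W^{-1}\subseteq\ov{UN}$. Then the sets $\ov{UN}$, $U\in\N$, form a neighborhood base at $1$ of a group topology contained in the topology of $G$.
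\end{lemma}

\begin{proof}
Write $[U]=\ov{UN}$ and note that $[U]N=[U]$. We check the three axioms for a neighborhood base of a group topology. Given $U\in\N$, take $W\subseteq U$ as in the assumption. By Lemma~\ref{closure},
$$[W][W]\subseteq\ov{WNWN}=\ov{WWN}\subseteq[U].$$
If $x\in[W]$, then $Wx$ meets $WN$. Hence $x\in W^{-1}WN$ and $x^{-1}\in W^{-1}WN\subseteq[U][U]$. Together these inclusions give the axioms for multiplication and inversion.

Now fix $g\in G$ and $U\in\N$. Choose $W\in\N$ with $[W]^{-1}[W][W]\subseteq[U]$, and $w\in W$ with $h=wg\in\Lambda$. The map $x\mapsto hxh^{-1}$ is continuous, so $hVh^{-1}\subseteq W$ for some $V\in\N$, and then $h[V]h^{-1}\subseteq[W]$. Thus $g[V]g^{-1}\subseteq w^{-1}[W]w\subseteq[U]$.

The resulting topology is contained in the original one, as $Ux\subseteq[U]x$ for all $x\in G$.
\end{proof}

These lemmas already yield the characterization of precompact groups.

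\begin{proof}[{\bf Proof of Theorem~\ref{precompact}}]
($\Rightarrow$) The group $G$ is a subgroup of a compact topological group, in which a given Schur ultrafilter on $H$ has a limit $x$. Since $x$ has no product-free neighborhood, $x^2=x$, and so $x=1$.

($\Leftarrow$) Fix $U\in\N$, choose $V\in\N$ with $\ov V\subseteq U$, and put $O=G\setminus\ov V$. No Schur ultrafilter on $H$ contains $O\cap H$. By Lemma~\ref{ramsey}, $O\cap H$ is not a $\Delta$-set in $H$. Lemma~\ref{delta} gives a nonempty open set $P$ with $OP\cap P=\emptyset$, that is, $PP^{-1}\subseteq\ov V$. For $y\in P$ the set $W=Py^{-1}\in\N$ satisfies $WW^{-1}\subseteq U$, and in particular $W^{-1}\subseteq U$. Applying this to $W$ in place of $U$, we get $W_1\in\N$ with $W_1\cup W_1^{-1}\subseteq W$, so that $W_1W_1\subseteq WW^{-1}\subseteq U$. By Lemma~\ref{grouptop} with $N=\{1\}$ and regularity, $G$ is a topological group.

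If $H\not\subseteq\ov VE$ for every finite $E\subseteq H$, then we can choose $h_j\in H\setminus\bigcup_{i<j}\ov Vh_i$ inductively, and $O\cap H$ is a $\Delta$-set. So $H\subseteq\ov VE$ for some finite $E$. As $\ov VE$ is closed, $G=UE$.
\end{proof}

\section{Limits of Schur ultrafilters}\label{limits}

Throughout this section $G$ is an admissible right topological group. For $x,y\in G$ put
$$\Gamma(x,y)=\bigcap\{\ov{AB}:A\ni x\hbox{ and }B\ni y\hbox{ are open}\},\qquad Q=\Gamma(1,1)=\bigcap_{U\in\N}\ov{UU}.$$
Our aim is to show that $Q=S(G)$. The first proposition needs no completeness.

\begin{proposition}\label{Q}
The following assertions hold:
\begin{enumerate}[\rm (i)]
\item $\ov{AB}\,Q\subseteq\ov{AB}$ for all open $A,B\subseteq G$; in particular, $Q$ is a closed subsemigroup containing $1$;
\item $xQ=Qx$ and $\Gamma(x,y)=xyQ$ for all $x,y\in G$.
\end{enumerate}
\end{proposition}

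\begin{proof}
(i) Let $a\in A\cap\Lambda$ and $b\in B\cap\Lambda$. There is $W\in\N$ with $abWb^{-1}\subseteq A$ and $bW\subseteq B$, whence $abWW\subseteq AB$. As $ab\in\Lambda$, we get $abQ\subseteq ab\,\ov{WW}\subseteq\ov{AB}$. By Lemma~\ref{closure}, such products $ab$ are dense in $\ov{AB}$. The continuity of right shifts completes the argument.

(ii) Since right shifts are homeomorphisms, $\Gamma(x,y)=\Gamma(x,1)y$. By (i), $xQ\subseteq\Gamma(x,1)$ and $xQ\subseteq\Gamma(1,x)=Qx$. The latter holds for all $x$, so $xQ=Qx$.

It remains to show that $\Gamma(x,1)\subseteq xQ$. Fix $z\in\Gamma(x,1)$ and $W\in\N$. For $g\in\Lambda\cap Wx^{-1}$ the set $g^{-1}W$ is an open neighborhood of $x$. So $z\in\ov{g^{-1}WW}$, and $gz\in\ov{WW}$. The point $x^{-1}$ lies in the closure of $\Lambda\cap Wx^{-1}$, and therefore $x^{-1}z\in\ov{WW}$. Thus $x^{-1}z\in Q$.
\end{proof}

Call a decreasing sequence $(B_n)_{n\in\w}$ of open sets a {\em nest} if $C=\bigcap_nB_n$ is nonempty and compact, and every open set containing $C$ contains some $B_n$. In this case every sequence of points $x_n\in B_n$ has a limit in $C$ along each free ultrafilter on $\w$. Completeness will be used only through the following standard lemma. Arguments of this kind are familiar from the theory of semitopological groups~\cite{Bo,KKM}.

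\begin{lemma}\label{nest}
Let $O$ be a nonempty open subset of a Baire $p$-space $X$. Assume that for each $n\in\w$ and each nonempty open $B\subseteq O$, a nonempty open set $\sigma_n(B)\subseteq B$ is given. Then there is a nest $(B_n)$ such that $B_0\subseteq O$ and $B_{n+1}\subseteq\sigma_n(B_n)$ for all $n$.
\end{lemma}

\begin{proof}
Let $Y$ and $\mathcal U_n$ witness that $X$ is a $p$-space. In the Choquet game two players alternately choose nonempty open sets $A_0\supseteq B_0\supseteq A_1\supseteq B_1\supseteq\cdots$, and the first player wins if their intersection is empty. In a Baire space he has no winning strategy, by Oxtoby's theorem~\cite[Theorem 8.11]{K}. Let him start with $A_0=O$ and answer $B_n$ by a set $A_{n+1}$ whose closure in $X$ lies in $\sigma_n(B_n)$ and whose closure in $Y$ lies in an element of $\mathcal U_n$. In some play following this strategy $\bigcap_nB_n\neq\emptyset$. Then the compact set $\bigcap_n\operatorname{cl}_YB_n$ lies in $X$, and hence equals $\bigcap_nB_n$. By the compactness of $Y$, $(B_n)$ is a nest.
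\end{proof}

From now until the end of the section, $G$ is also a Baire $p$-space. The next lemma is the key step.

\begin{lemma}\label{key}
Let $O,P\subseteq G$ be open and $O\neq\emptyset$. Assume that $VB\cap P\neq\emptyset$ for every $V\in\N$ and every nonempty open $B\subseteq O$. Then $O\cap\ov PQ\neq\emptyset$.
\end{lemma}

\begin{proof}
Shifting any nest on the right, we obtain a nest $(U_n)$ with all $U_n\in\N$. Given $n$ and a nonempty open $B\subseteq O$, pick $y_{n,B}\in B$ and put $V=U_n\cap By_{n,B}^{-1}\in\N$. By the assumption, $V\cap Px^{-1}\neq\emptyset$ for some $x\in B$. This set is open, so it contains a point $a_{n,B}\in\Lambda$. Then $\sigma_n(B)=B\cap a_{n,B}^{-1}P$ is open and nonempty. Lemma~\ref{nest} yields a nest $(B_n)$ in $O$ and points $a_n\in U_n$, $y_n\in B_n$ such that
$$a_ny_n\in B_n\qquad\hbox{and}\qquad a_nB_{n+1}\subseteq P.$$
Let $a$, $y$ and $c$ be the limits of $(a_n)$, $(y_n)$ and $(a_ny_n)$ along one free ultrafilter on $\w$. Then $c\in O$, and $c\in\Gamma(a,y)=ayQ$ by Proposition~\ref{Q}. Since $y\in\bigcap_nB_n$, we have $a_ny\in P$ for all $n$. The right shift by $y$ is continuous, so $ay\in\ov P$. Hence $c\in O\cap\ov PQ$.
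\end{proof}

\begin{proposition}\label{group}
$Q$ is a normal subgroup of $G$.
\end{proposition}

\begin{proof}
By Proposition~\ref{Q}, it suffices to show that $1\in qQ=\Gamma(q,1)$ for each $q\in Q$. Otherwise there are open sets $A\ni q$ and $W\ni1$ with $1\notin\ov{AW}$. Choose an open set $P\ni q$ with $\ov P\subseteq A$, and put $O=Pq^{-1}\setminus\ov{AW}\in\N$. If $V\in\N$ and $B\subseteq O$ is open and nonempty, then $Bq\subseteq P\cap\ov{VB}$ by Proposition~\ref{Q}(i). So $VB$ meets $P$. By Lemma~\ref{key}, $O$ meets $\ov PQ$. But $\ov PQ\subseteq AQ\subseteq\ov{AW}$, which is disjoint from $O$.
\end{proof}

\begin{proposition}\label{mult}
For each $U\in\N$ there is $W\in\N$ such that $WW\subseteq\ov{UQ}$.
\end{proposition}

\begin{proof}
Let $O$ be a nonempty open set and $P=G\setminus\ov{OQ}$. As $OQ$ is open, $\ov P\cap OQ=\emptyset$. As $Q$ is a group, $O\cap\ov PQ=\emptyset$. By Lemma~\ref{key}, there are $V\in\N$ and a nonempty open $B\subseteq O$ with $VB\subseteq\ov{OQ}$. Thus Lemma~\ref{nest} gives a nest $(B_n)$ and sets $V_n\in\N$ such that
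\begin{equation}\label{eq}
V_nB_{n+1}\subseteq\ov{B_nQ}\quad\hbox{for all }n\in\w.
\end{equation}
Since $Q$ is normal, \eqref{eq} is preserved when the nest is shifted on the right. So we can assume that $1$ belongs to $C=\bigcap_nB_n$.

The compact set $C\setminus UQ$ is disjoint from $Q$, and hence from $\ov{VV}$ for some $V\in\N$. Put $R=G\setminus\ov{VV}$. Propositions~\ref{Q}(i) and~\ref{group} give $RQ=R$. The open set $UQ\cup R$ contains $C$, and hence contains some $B_n$. Let $W=V\cap V_n\cap B_{n+1}$. By~\eqref{eq}, $WW\subseteq\ov{UQ}\cup\ov R$. The open set $VV$ contains $WW$ and is disjoint from $\ov R$. Therefore $WW\subseteq\ov{UQ}$.
\end{proof}

The following lemma is a variant of the usual argument deriving the continuity of inversion from that of multiplication, cf.~\cite{Bo,R}.

\begin{lemma}\label{inv}
For each $W\in\N$ there is $V\in\N$ such that $V^{-1}\subseteq WW$.
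\end{lemma}

\begin{proof}
Assume the contrary. For a nonempty open set $B$ pick $y_B\in B$ and $x_B\in By_B^{-1}$ with $x_B^{-1}\notin WW$, and put $\sigma_n(B)=B\cap Wx_By_B$. By Lemma~\ref{nest}, there are a nest $(B_n)$ and points $x_n\in G$, $y_n\in B_n$ with $x_n^{-1}\notin WW$ and $B_{n+1}\subseteq Wx_ny_n$. Let $y\in\bigcap_nB_n$ be a cluster point of $(y_n)$, and choose $n$ with $y_n\in Wy$. Since $y\in Wx_ny_n$, we get
$$x_n^{-1}=(y_ny^{-1})(yy_n^{-1}x_n^{-1})\in WW,$$
a contradiction.
\end{proof}

\begin{proposition}\label{lift}
Let $f:H\to G$ be a group homomorphism with dense image, and let $q\in Q$. Then there is a Schur ultrafilter on $H$ whose image under $f$ converges to $q$.
\end{proposition}

\begin{proof}
Let $O\ni q$ and $P\ni y$ be open. By Propositions~\ref{Q} and~\ref{group}, $y\in qyQ=\Gamma(q,y)\subseteq\ov{OP}$, so $OP\cap P\neq\emptyset$. By Lemma~\ref{delta}, $f^{-1}(O)$ is a $\Delta$-set for every open $O\ni q$. Apply Lemma~\ref{ramsey} to the filter generated by these sets.
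\end{proof}

We can now identify $S(G)$ and describe the topology $\tau^*$.

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Let a Schur ultrafilter converge to $x$. For open sets $A,B,O$ containing $x$, the set $A\cap B\cap O$ is not product-free, so $AB$ meets $O$. Hence $x\in\Gamma(x,x)=x^2Q$, and $x\in Q$ by Proposition~\ref{group}. Thus $S(G)\subseteq Q$. Proposition~\ref{lift}, applied to the inclusion of a dense subgroup, gives both the reverse inclusion and (ii). This proves (i) as well.

By Proposition~\ref{mult} and Lemmas~\ref{inv} and~\ref{grouptop}, the sets $\ov{UQ}$, $U\in\N$, form a neighborhood base at $1$ of a group topology $\tau^*$ contained in the topology of $G$. Proposition~\ref{Q}(i) gives $Q\subseteq\ov{UQ}\subseteq\ov{UU}$. So the $\tau^*$-closure of $\{1\}$ is $\bigcap_{U\in\N}\ov{UQ}=Q$. Let $\sigma$ be any group topology contained in the topology of $G$, and let $M$ be a $\sigma$-closed $\sigma$-neighborhood of $1$. Then $UU\subseteq M$ for some $U\in\N$, and hence $\ov{UQ}\subseteq\ov{UU}\subseteq M$. Therefore $\sigma\subseteq\tau^*$.
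\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{criterion}}]
The implication (i) $\Rightarrow$ (ii) holds because $x^2\neq x$ for $x\neq1$. The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are immediate.

(iv) $\Rightarrow$ (i): By Theorem~\ref{main}(ii), $S(G)=\{1\}$. So the sets $\ov U$, $U\in\N$, form a neighborhood base of $\tau^*$ at $1$. As $G$ is regular and right topological, its topology equals $\tau^*$.
\end{proof}

\section{Locally compact groups}\label{lc}

We shall use the theorem of Ellis that every nonempty compact right topological semigroup has an idempotent~\cite[Theorem 2.5]{HS}.

\begin{proof}[{\bf Proof of Theorem~\ref{local}}]
Let $Q=S(G)$. Give $G/Q$ the topology induced by $\tau^*$, and let $\pi:G\to G/Q$ be the canonical homomorphism, which is continuous. If $U\in\N$ has compact closure, then $\pi(\ov U)$ is closed, so $\ov{UQ}\subseteq\ov UQ$. Hence $\pi(\ov U)$ is a compact neighborhood of the unit. It follows that $\pi$ is open, that $G/Q$ carries the quotient topology, and that it is locally compact.

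\begin{claim}\label{cover}
There are a nonempty open set $B$, a finite set $F$ and a compact set $K$ in $G$ such that $BQ\subseteq FK$.
\end{claim}

\begin{proof}
Assume the contrary. Fix $O\in\N$ with compact closure $K$. We construct points $a_n\in\Lambda$, finite sets $T_n\subseteq O\cap\Lambda$ and nonempty open sets $B_n$, starting with $T_0=\{1\}$ and $B_0=O$.

Given $T_n$ and $B_n$, put $V=\bigcap_{t\in T_n}t^{-1}O\in\N$. By our assumption, the open set $P=G\setminus T_n^{-1}K$ meets $B_nQ$, and $B_nQ\subseteq\ov{VB_n}$ by Proposition~\ref{Q}(i). So $P$ meets $VB_n$. As in the proof of Lemma~\ref{key}, there are $a_n\in V\cap\Lambda$ and a nonempty open set $B_{n+1}$ with $\ov{B_{n+1}}\subseteq B_n$ and $a_nB_{n+1}\subseteq P$. Put $T_{n+1}=T_n\cup T_na_n$.

By compactness there is $b\in\bigcap_nB_n\subseteq O$. Let $\Pi_m$ be the set of all products $a_{i_1}\cdots a_{i_k}$ with $k\geq1$ and $m\leq i_1<\dots<i_k$. By the construction, $\Pi_0\subseteq O\cap\Lambda$ and $tb\notin K$ for all $t\in\Pi_0$. The set $L=\bigcap_m\ov{\Pi_m}$ is nonempty and compact. If $t\in\Pi_m$, then $t\Pi_k\subseteq\Pi_m$ for large $k$, so $tL\subseteq\ov{\Pi_m}$. The continuity of right shifts now gives $LL\subseteq L$. By the theorem of Ellis, $1\in L$. Thus the neighborhood $Ob^{-1}$ of $1$ contains some $t\in\Pi_0$. But then $tb\in K$, a contradiction.
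\end{proof}

Choose $B$, $F$, $K$ as in Claim~\ref{cover} with $|F|$ least possible. Fix $f\in F$ and put $F'=F\setminus\{f\}$. For a finite set $E$ with $1\in E\subseteq Q$ consider the compact set $K_E=\{g\in G:gE\subseteq K\}$.

Let $B'\subseteq B$ be open and nonempty. Since $KE^{-1}$ is compact, the minimality of $|F|$ gives a point $x\in B'Q\setminus F'KE^{-1}$. Then $xE\subseteq BQ\setminus F'K\subseteq fK$, so $x\in fK_E$. Hence $B'$ meets the set $fK_EQ=\pi^{-1}(\pi(f)\pi(K_E))$. This set is closed and $B'$ was arbitrary, so $B\subseteq fK_EQ$.

Consequently, for $y\in B$ the closed coset $f^{-1}yQ$ meets every $K_E$. The sets $K_E$ form a downward directed family of compact sets, so the coset contains a point $g$ lying in all of them. Then $f^{-1}yQ=gQ\subseteq K$. We have shown that $\pi^{-1}(Z)\subseteq K$ for the nonempty open set $Z=\pi(f)^{-1}\pi(B)$.

Each compact subset of $G/Q$ is covered by finitely many right shifts of $Z$, and therefore has a compact preimage. In particular, $Q$ is compact. Since $G/Q$ is locally compact, $\pi$ is perfect.
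\end{proof}

We have not been able to decide whether the compactness of $S(G)$ persists beyond locally compact groups.

\begin{problem}
Is $S(G)$ compact for every \v{C}ech-complete admissible right topological group $G$?
\end{problem}

\section{Bohr compactifications}\label{bohr}

We first apply Theorem~\ref{main} to the chart group $\beta G_d/\Phi$.

\begin{proof}[{\bf Proof of Theorem~\ref{onestep}}]
If $(u,sv)\in\Phi$ with $s\in\Sch(G)$, then $(u,v)\in\Psi$, because $\Phi\subseteq\Psi$ and $(sv,v)\in\Psi$.

For the converse put $C=\beta G_d/\Phi$ and $h=h_\Phi$, and let $f:G\to C$ be the restriction of $h$. The image of $f$ is dense, and for each $s\in\beta G_d$ the image of $s$ under $f$ converges to $h(s)$. Homomorphic images of Schur ultrafilters are Schur. Together with Theorem~\ref{main}(i) and Proposition~\ref{lift}, this gives $h(\Sch(G))=S(C)$.

By Theorem~\ref{main}, the composition $\beta G_d\to C\to C/S(C)$ is a continuous homomorphism into a Hausdorff space. Its kernel is a closed congruence merging $\Sch(G)\cup\Ult(G)$, and so contains $\Psi$. Thus for $(u,v)\in\Psi$ there is $s\in\Sch(G)$ with $h(u)h(v)^{-1}=h(s)$, that is, $(u,sv)\in\Phi$.
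\end{proof}

The next proposition rests on F\o lner's observation~\cite{F} that the difference set of a set of positive mean contains almost all of a Bohr neighborhood. We include the standard Hilbert space argument.

\begin{proposition}\label{folner}
Let $G$ be a discrete amenable group and let $w$ belong to the smallest ideal of $\beta G$. If $h_\Xi(w)=1$, then $w$ is a Schur ultrafilter.
\end{proposition}

\begin{proof}
The point $w$ lies in a minimal left ideal $L$, which is a compact minimal $G$-space. By amenability, $L$ carries an invariant regular probability measure $\mu$, and $\mu$ has full support by minimality. Integrating continuous extensions to $\beta G$ against $\mu$ defines a left invariant mean $m$ on $\ell^\infty(G)$. Every element of $w$ has positive mean.

Fix $A\in w$. Let $T$ be the unitary representation of $G$ on $L^2(\mu)$, and let $\xi$ be the characteristic function of $\{u\in L:A\in u\}$. Then $\langle T_g\xi,\xi\rangle=m(gA\cap A)$. Let $\mathcal H_1$ be the closed span of all finite-dimensional invariant subspaces, and $\mathcal H_2$ its orthogonal complement. Write $\xi=\xi_1+\xi_2$ with $\xi_i\in\mathcal H_i$, and put $\varphi_i(g)=\langle T_g\xi_i,\xi_i\rangle$. Since $\mathcal H_1$ contains the constants and $\int\xi\,d\mu>0$, the number $\delta=\|\xi_1\|^2/2$ is positive.

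The function $\varphi_1$ is a uniform limit of coefficients of finite-dimensional unitary representations, so it factors continuously through the Bohr compactification. As $h_\Xi(w)=1$, its limit along $w$ is $\varphi_1(1)=2\delta$. Hence
$$D=\{g\in A:|\varphi_1(g)|>\delta\}\in w.$$

Define an operator $R$ on $\mathcal H_2$ by
$$\langle R\eta,\zeta\rangle=m\bigl(g\mapsto\langle\eta,T_g\xi_2\rangle\langle T_g\xi_2,\zeta\rangle\bigr).$$
It is positive, commutes with $T$, and has trace at most $\|\xi_2\|^2$. So it is compact, and its eigenspaces for nonzero eigenvalues are finite-dimensional and invariant. Therefore $R=0$ and $m(|\varphi_2|^2)=\langle R\xi_2,\xi_2\rangle=0$.

Since $m(D)>0$, there is $g\in D$ with $|\varphi_2(g)|<\delta$. Then $m(gA\cap A)=\varphi_1(g)+\varphi_2(g)\neq0$. As $g\in A$, the set $A$ is not product-free.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{amenable}}]
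Let $\Omega$ be the set of pairs $(u,v)$ such that $utev^{-1}$ is Schur for some $t\in\Ult(G)$. Let $\rho$ be any congruence merging $\Sch(G)\cup\Ult(G)$. For $(u,v)\in\Omega$ and a corresponding $t$, the element
$$(utev^{-1})v=u\,t\,e\,(v^{-1}v)$$
is $\rho$-congruent to both $v$ and $u$. Hence $\Omega\subseteq\rho$. It remains to prove that $\Psi\subseteq\Omega$.

Put $h=h_\Xi$ and $N=h(\Ult(G))$. Then $N$ is a closed subsemigroup of the compact topological group $\beta G_d/\Xi$, and hence a subgroup. It is normalized by the dense subgroup $h(G)$, so it is normal. The kernel of the homomorphism $u\mapsto h(u)N$ is a closed congruence merging $\Sch(G)\cup\Ult(G)$, and thus contains $\Psi$. So for $(u,v)\in\Psi$ there is $t\in\Ult(G)$ with $h(u)h(t)=h(v)$. The ultrafilter $w=utev^{-1}$ lies in the smallest ideal. Since $h(e)=1$ and $h(v^{-1})=h(v)^{-1}$, we have $h(w)=1$. By Proposition~\ref{folner}, $w$ is Schur.
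\end{proof}

For the free group we use a counting quasimorphism of Brooks~\cite{Br}. Quasimorphisms were applied to model-theoretic components in a similar spirit by Gismatullin~\cite{G}.

\begin{proof}[{\bf Proof of Theorem~\ref{free}}]
Let $x,y$ be free generators of $F$. Let $\varphi(g)$ be the number of occurrences of $xy$ in the reduced word $g$ minus the number of occurrences of $y^{-1}x^{-1}$. Then $\varphi(g^{-1})=-\varphi(g)$. Any $g,h\in F$ can be written as $g=g'c$ and $h=c^{-1}h'$ so that these two products and $g'h'$ are reduced. Each of the three junctions changes the count by at most $1$, so
$$\varphi(gh)-\varphi(g)-\varphi(h)\in D=\{-3,\dots,3\}.$$
Extend $\varphi$ to a continuous map $\bar\varphi$ from $\beta F$ to the compact group $\mathbb Z_2$ of $2$-adic integers. Passing to the limit first in $h$ and then in $g$, we get $\bar\varphi(uv)-\bar\varphi(u)-\bar\varphi(v)\in D$ for all $u,v\in\beta F$. Thus $\theta(u)=\bar\varphi(u)+\mathbb Z$ defines a homomorphism from $\beta F$ to the abstract group $\mathbb Z_2/\mathbb Z$.

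If $s$ is Schur, then each neighborhood of $\bar\varphi(s)$ contains a triple $\varphi(g),\varphi(h),\varphi(gh)$. Hence $\bar\varphi(s)-2\bar\varphi(s)\in D$ and $\theta(s)=0$. So the kernel of $\theta$ is a congruence merging $\Sch(F)$.

Choose idempotent ultrafilters $e_x\ni\{x^n:n\geq1\}$ and $e_y\ni\{y^n:n\geq1\}$. For $k\geq1$ the ultrafilter $(e_xe_y)^k$ lies in the $\Xi$-class of $1$. It contains the set of words $x^{m_1}y^{n_1}\cdots x^{m_k}y^{n_k}$ with positive exponents, on which $\varphi=k$. The $\Xi$-class of $1$ is compact and the positive integers are dense in $\mathbb Z_2$, so $\bar\varphi$ maps this class onto $\mathbb Z_2$. Hence there is $w$ with $(w,1)\in\Xi$ and $\theta(w)\neq0$.
\end{proof}

\section{Examples}\label{ex}

The groups below are well known. The first two examples show that none of the three hypotheses of Theorem~\ref{criterion} can be omitted.

\begin{example}
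In the Sorgenfrey line and in its subgroup of rationals, addition is continuous and every nonzero point has a sum-free neighborhood. Neither is a topological group. The first is a Baire space, and the second is metrizable and hence a $p$-space.
\end{example}

\begin{example}
The following group is due to Milnes, see~\cite[Example 1]{R}. Let $\alpha$ be a discontinuous automorphism of order two of the circle group $\mathbb T$. Give $G=\mathbb T\times\{\operatorname{id},\alpha\}$ the product topology and the multiplication $(t,\gamma)(t',\gamma')=(t\gamma(t'),\gamma\gamma')$. Then $G$ is a compact metrizable right topological group which is not topological. The coset $\mathbb T\times\{\alpha\}$ is product-free. So every Schur ultrafilter contains the compact topological group $\mathbb T\times\{\operatorname{id}\}$, and converges to $1$. Thus admissibility is needed in Theorems~\ref{criterion} and~\ref{precompact}.
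\end{example}

Finally, Schur ultrafilters cannot be replaced by idempotent ones, even for chart groups. In fact, products of three elements already fail to detect discontinuity.

\begin{proposition}
There is a chart group $G$ which is not a topological group and has the following property. If each element of an ultrafilter $u$ on $G$ contains a set of the form
$$\{g_1,\ g_2,\ g_3,\ g_1g_2,\ g_1g_3,\ g_2g_3,\ g_1g_2g_3\},$$
then $u$ converges to $1$. In particular, all idempotent ultrafilters on $G$ converge to $1$.
\end{proposition}

\begin{proof}
Let $X$ be the compact group $\mathbb F_2^\w$, and let $X^\#$ be the compact group of all homomorphisms $X\to\mathbb F_2$ with the topology of pointwise convergence. On the product space $G=X^\#\times X\times\mathbb F_2$ put
$$(f,x,t)(f',x',t')=(f+f',\,x+x',\,t+t'+f(x')).$$
Right shifts are continuous, and the left shift by $(f,x,t)$ is continuous exactly when $f$ is. The continuous homomorphisms form a proper dense subgroup of $X^\#$. So $G$ is a chart group and is not topological.

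Let $u$ be as in the statement and let $(f,x,t)$ be its limit. The projection onto $X^\#\times X$ is a continuous homomorphism to a topological group and $u$ is Schur, so $f=0$ and $x=0$. For $g_i=(f_i,x_i,t_i)$, add the third coordinates of the seven listed elements. Each $t_i$ occurs four times, and each $f_i(x_j)$ with $i<j$ occurs twice. So the sum is $0$, and these seven coordinates cannot all equal $1$. Hence $t=0$. Idempotent ultrafilters satisfy the assumption by the Galvin--Glazer theorem~\cite[Theorem 5.8]{HS}.
\end{proof}

\end{document}
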